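\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NSW}{\mathsf{NSW}}
\newcommand{\tu}{\widetilde u}
\newcommand{\tV}{\widetilde V}

\title{The Optimal Trade-off Between Fairness and Incentives\\ in Online Allocation of Public and Private Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online allocation of divisible public and private goods to strategic agents, without money. Given a prediction of each agent's total value, known algorithms are $O(\log K)$-proportionally fair. Here $K=T/B$ for $T$ public goods and budget $B$, and $K=N$ for private goods and $N$ agents. Whether these algorithms can be made incentive compatible was left as a main open question by Banerjee, Gkatzelis, Hossain, Jin, Micha and Shah.

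We answer it by determining the whole trade-off between fairness and incentives. Up to a constant factor, truthful mechanisms are no fairer than the uniform allocation. Among $K^{1-\sigma}$-proportionally fair mechanisms, the smallest possible factor by which an agent can gain from lying is $\Theta((\log K)^{\sigma})$. The mechanisms attaining this bound exclude nobody from a public good, and they also limit the gains of coalitions. Hiding the future from the agents does not restore good guarantees: under a simple prior, every Bayes--Nash equilibrium of every mechanism loses a factor $\Omega(\sqrt K/\log K)$ in Nash welfare. In contrast, with a unit budget and approval preferences, or known maximum values, the gain from lying can be reduced to a factor $1+\varepsilon$ with polylogarithmic proportional fairness.
\end{abstract}

\section{Introduction}

In online fair allocation, a planner spends a limited resource on goods that arrive over time, and cannot revise earlier decisions. Without information about the future, essentially nothing improves on spreading the resource uniformly. One predicted number per agent changes this. Given estimates of the agents' total values, Banerjee et al.~\cite{BGGJ} obtained a logarithmic approximation of the Nash welfare for private goods. Banerjee et al.~\cite{BGHJMS} obtained logarithmic \emph{proportional fairness}, a stronger guarantee, in a model that also covers public goods.

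These algorithms take the values as given. In applications the agents report them. An agent may exaggerate to attract the budget, or conceal her interest in a good that others will support anyway. The authors of~\cite{BGHJMS} single out the design of incentive compatible online mechanisms as one of the most important problems left open by their work.

The offline theory gives grounds for optimism. For private goods, a truthful mechanism approximates the Nash welfare within a factor $e$~\cite{CGG}, and the equilibria of a simple market game approximate it within a factor $2$~\cite{BGM}. Under the rule that maximizes the Nash welfare, a lie can at most double an agent's utility~\cite{BTWY,ALV}. We therefore ask:
\begin{quote}
\emph{For each level of fairness, how close to truthful can an online mechanism be?}
\end{quote}

\subsection{Our Results}

We work in the most general model of~\cite{BGHJMS}. It has $N$ agents, $T$ rounds, $L$ public goods per round, and a budget $B$. The relevant parameter is
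\[
K=LT/B .
\]
One public good per round gives $K=T/B$, and private goods ($L=N$, $B=T$) give $K=N$. The uniform allocation ignores all reports and is $K$-proportionally fair. The \emph{incentive ratio} of a mechanism bounds the factor by which an agent can increase her utility by lying.

\begin{theorem}\label{thm:main}
Suppose that the predictions are perfect, that $K\ge3$, and that each of the integers $L,N,B,T$ divides the next.
\begin{enumerate}
\item The best proportional fairness of a truthful online mechanism is $\Theta(K)$.
\item For fixed $\beta>1$ and $K\to\infty$, the best proportional fairness with incentive ratio $\beta$ is
\[
K^{\,1-(1+o(1))\ln\beta/\ln\ln K}.
\]
\item For every $\alpha=K^{1-\sigma}$ with $4\ln(1+K)\le\alpha\le K$, the best incentive ratio of an $\alpha$-proportionally fair online mechanism is
\[
\Theta\big((\ln K)^{\sigma}\big).
\]
\end{enumerate}
The constants in $\Theta(\cdot)$ are absolute. The same statements hold for the approximation of the Nash welfare.
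\end{theorem}

For private goods, truthfulness thus costs a factor $\Theta(N)$ online, against at most $e$ offline. A $\sqrt N$-approximation requires incentive ratio $\Theta(\sqrt{\log N})$, and a logarithmic approximation requires incentive ratio $\Theta(\log N)$.

The upper bounds (Section~\ref{sec:upper}) hold for all $L,N,B,T$, degrade logarithmically with the prediction error, and extend to coalitions. They rest on a stability property of the greedy algorithm for the Nash welfare, which controls how a lie propagates through later rounds. The lower bounds (Section~\ref{sec:lower}) use a recursive construction that turns an agent's ability to obtain one good into the ability to obtain many.

Two further results show what drives the trade-off. In Section~\ref{sec:warm} we consider a unit budget with approval preferences, or more generally with known maximum values. There, incentive ratio $1+\varepsilon$ is compatible with $O(\varepsilon^{-2}\log T\log(NT))$-proportional fairness. Total-value predictions allow only $T^{1-o(1)}$ at the same incentive ratio, so the choice of prediction matters greatly for incentives. In Section~\ref{sec:bayes} we consider agents who do not know their own future values. Even then, all equilibria of all mechanisms can be worse than the optimum by a factor $\Omega(\sqrt K/\log K)$.

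\subsection{Related Work}

\textbf{Online fair allocation.} The set-aside greedy framework, promised utilities, and the telescoping argument in Lemma~\ref{lem:greedy} come from~\cite{BGGJ,BGHJMS}. Later work replaces predictions by conditions on the input~\cite{HLSW23,YLGK} or treats $p$-mean welfare~\cite{HLSW25}. To our knowledge, no bound on the incentive ratio was known for an online algorithm with logarithmic fairness under adversarial values.

\textbf{Incentives in static allocation.} The incentive ratio was introduced by Chen, Deng and Zhang~\cite{CDZ}. For the maximum Nash welfare rule it equals $2$, both for divisible private goods~\cite{BTWY} and for approval-based budget division~\cite{ALV}. Fain, Goel and Munagala~\cite{FGM} use differential privacy to approximate truthfulness and the core additively in large elections.

\textbf{Incentives in dynamic allocation.} Most positive results assume values that are i.i.d.\ over time~\cite{GCR,GBI}. Closest to our setting, Onyeze et al.~\cite{OLBT} construct an approximate equilibrium in an $O(\log N)$-approximate core for i.i.d.\ values and excludable public goods. For adversarial inputs, Fikioris, Agarwal and Tardos~\cite{FAT} bound the gain from misreporting \emph{demands} under dynamic max-min fairness. Aleksandrov and Walsh~\cite{AW} characterize strategy-proof online mechanisms for unrestricted additive values. Known totals admit further truthful mechanisms, which charge for a large report by withholding future goods. Our lower bounds cover these as well.

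\textbf{Techniques.} One step of our recursion is the familiar lower bound for one-way trading~\cite{EFKT}. The way we iterate it was suggested by Bellenot's theorem that certain Tsirelson-type norms are equivalent to $\ell_p$ norms~\cite{Bel}. For exact truthfulness we use the argument behind Myerson's payment identity~\cite{Mye}. All proofs below are self-contained.

\section{Model}

In each round $t\in[T]$, a batch of $L$ goods arrives, and agent $i\in[N]$ has a value vector $v_{i,t}=(v_{i,l,t})_{l\in[L]}\ge0$. An allocation $x=(x_{l,t})\ge0$ is \emph{feasible} if $|x_t|\le1$ for every $t$ and $\sum_t|x_t|\le B$. Here $1\le B\le T$, and $|\cdot|$ denotes the sum of coordinates. Utilities are $u_i(x)=\sum_t v_{i,t}\cdot x_t$. Private goods are the case in which $L=N$, $B=T$, and agent $i$ values only the $i$-th good of each batch.

\emph{Predictions.} The total value of agent $i$ is $V_i=\sum_t\max_l v_{i,l,t}$. The planner knows $N,L,T,B$, predictions $\tV_i>0$, and an error bound $\Gamma\ge1$ such that $\tV_i\le V_i\le\Gamma\tV_i$. Two-sided errors with known bounds reduce to this case by scaling. The predictions are \emph{perfect} if $\Gamma=1$.

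\emph{Mechanisms.} In round $t$ the agents report value vectors, and an \emph{online mechanism} chooses $x_t$ as a function of the reports so far. Its final allocation must be feasible. We may assume that agent $i$ reports a total of at most $\Gamma\tV_i$, since the mechanism can truncate her reports when she reaches this limit.

\subsection{Fairness and Incentives}

\begin{definition}[Proportional Fairness]
An allocation $x$ is \emph{$\alpha$-proportionally fair} if $\frac1N\sum_i u_i(w)/u_i(x)\le\alpha$ for every feasible $w$. It is an \emph{$\alpha$-approximation of the Nash welfare} if $\NSW(w)\le\alpha\NSW(x)$ for every feasible $w$, where $\NSW(x)=(\prod_iu_i(x))^{1/N}$. A mechanism has either property if its output on truthful reports always does.
\end{definition}

The first property implies the second by the AM--GM inequality, and it also implies membership in the $\alpha$-core~\cite{BGHJMS}. We prove upper bounds for the first and lower bounds for the second. The uniform allocation $x_{l,t}=1/K$ is feasible. It is $K$-proportionally fair because $u_i(x)\ge V_i/K\ge u_i(w)/K$.

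\begin{definition}[Incentive Ratio]
A mechanism has \emph{incentive ratio} $\beta\ge1$ if the following holds for every agent $i$ and all fixed reports of the others. If $x$ results when $i$ is truthful and $x'$ results from any other reports of hers, then $u_i(x')\le\beta u_i(x)$. The mechanism is \emph{truthful} if this holds with $\beta=1$.
\end{definition}

Randomization does not help when the guarantees are taken in expectation. Replacing a random allocation by its mean preserves feasibility, the online constraint, and expected utilities. By concavity, it does not decrease the expected Nash welfare.

\subsection{Power Greedy Semi-Allocations}

Our mechanisms combine a set-aside allocation with a greedy semi-allocation $z$. The greedy part has an exponent $\gamma\in(0,1]$, initial utilities $\Delta_i>0$, and a parameter $\Lambda>0$. In this subsection $v$ denotes the reports, and powers of vectors are taken coordinatewise.

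\begin{definition}[Power Greedy]
Let $\kappa=N\Lambda/B$ and $\tu_{i,0}=\Delta_i$. In round $t$, solve the concave program
\begin{equation}\label{eq:program}
z_t\in\operatorname*{arg\,max}_{z\ge0,\ |z|\le1}\ \sum_{i=1}^N\ln\big(\tu_{i,t-1}+v_{i,t}\cdot z^\gamma\big)-\kappa|z| ,
\end{equation}
and update the \emph{promised utilities} to $\tu_{i,t}=\tu_{i,t-1}+v_{i,t}\cdot z_t^\gamma$. We always choose $\Lambda$ so that $\tu_{i,T}\le e^\Lambda\Delta_i$ for all agents and all possible reports.
\end{definition}

For $\gamma=1$ this is the greedy step of~\cite{BGHJMS}, up to the choice of parameters. The inequality $1-s\le-\ln s$ gives, for every agent,
\begin{equation}\label{eq:telescope}
\sum_t\frac{v_{i,t}\cdot z_t^\gamma}{\tu_{i,t}}\le\sum_t\ln\frac{\tu_{i,t}}{\tu_{i,t-1}}\le\Lambda .
\end{equation}

We next record the optimality condition of~\eqref{eq:program}. Let $g_t=\sum_iv_{i,t}/\tu_{i,t}$. For scalars $z>0$ and $w\ge0$, let
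\[
\varphi(z,w)=(1-\gamma)z^\gamma+\gamma z^{\gamma-1}w
\]
be the tangent to $w\mapsto w^\gamma$ at $z$, and put $\varphi(0,w)=w^\gamma$. Then $\varphi(z,w)\ge w^\gamma$, with equality if $\gamma=1$.

If $\gamma<1$ and some agent values good $l$ in round $t$, then $z_{l,t}>0$. Otherwise, moving a fraction $s$ of the way from $z_t$ to the unit vector $e_l$ would gain $\Omega(s^\gamma)$ and lose $O(s)$. Goods that nobody values appear only in the linear term. The objective is therefore differentiable at $z_t$ for every $\gamma$. Applying $\varphi$ coordinatewise, we obtain
\begin{equation}\label{eq:foc}
g_t\cdot(w^\gamma-z_t^\gamma)\ \le\ g_t\cdot\big(\varphi(z_t,w)-z_t^\gamma\big)\ \le\ \kappa(|w|-|z_t|)\qquad\text{for all }w\ge0,\ |w|\le1 .
\end{equation}
Taking $w=0$ in the second inequality gives
\begin{equation}\label{eq:spend}
\kappa|z_t|\le\gamma\,g_t\cdot z_t^\gamma .
\end{equation}

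\begin{lemma}\label{lem:greedy}
Power Greedy satisfies $\sum_t|z_t|\le B$. On truthful reports, $\frac1N\sum_iu_i(w)/\tu_{i,T}\le2\Lambda$ for every feasible $w$.
\end{lemma}
\begin{proof}
By~\eqref{eq:telescope}, $\sum_tg_t\cdot z_t^\gamma\le N\Lambda=\kappa B$. Together with~\eqref{eq:spend}, this proves the first claim. For the second, use $w_t\le w_t^\gamma$, $\tu_{i,t}\le\tu_{i,T}$, and~\eqref{eq:foc}:
\[
\sum_i\frac{u_i(w)}{\tu_{i,T}}\le\sum_tg_t\cdot w_t^\gamma\le\sum_tg_t\cdot z_t^\gamma+\kappa B\le2N\Lambda .\qedhere
\]
\end{proof}

A lie changes the promised utilities of the other agents, and through them every later decision. The next lemma bounds the total effect in terms of the number of liars alone.

\begin{lemma}[Stability]\label{lem:stable}
Let $z$ and $z'$ be the outputs of Power Greedy on reports $v$ and $v'$ that agree outside a set $S$ of agents. Let $\varphi_t=\varphi(z_t,z'_t)$. Then
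\[
\text{\rm(a)}\ \ \sum_tg_t\cdot\big(\varphi_t-(z'_t)^\gamma\big)\le2|S|\Lambda,
\qquad\quad
\text{\rm(b)}\ \ \sum_{i\in S}\frac{\sum_tv_{i,t}\cdot\varphi_t}{\tu_{i,T}}\le2|S|\Lambda .
\]
\end{lemma}
\begin{proof}
Primes refer to the second run. Write $\zeta_t=z_t^\gamma$ and $\zeta'_t=(z'_t)^\gamma$. Apply~\eqref{eq:foc} to each run, with the other run's choice as $w$:
\[
g_t\cdot(\varphi_t-\zeta_t)\le\kappa(|z'_t|-|z_t|),\qquad g'_t\cdot(\zeta_t-\zeta'_t)\le\kappa(|z_t|-|z'_t|).
\]
Adding these gives
\begin{equation}\label{eq:two}
g_t\cdot(\varphi_t-\zeta'_t)+(g_t-g'_t)\cdot(\zeta'_t-\zeta_t)\le0 .
\end{equation}
We split the second term by agents. For $j\notin S$, let $d_t=\tu'_{j,t}-\tu_{j,t}$. Her contribution is
\[
\frac{d_t(d_t-d_{t-1})}{\tu_{j,t}\tu'_{j,t}}
\ \ge\ \frac{d_t^2-d_{t-1}^2}{2\tu_{j,t}\tu'_{j,t}}
\ \ge\ \frac{d_t^2}{2\tu_{j,t}\tu'_{j,t}}-\frac{d_{t-1}^2}{2\tu_{j,t-1}\tu'_{j,t-1}},
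\]
because promised utilities never decrease. Since $d_0=0$, her contributions have a nonnegative sum over $t$. For $i\in S$, the contribution is at least
\[
\frac{v_{i,t}\cdot\zeta'_t}{\tu_{i,t}}-\frac{v_{i,t}\cdot\zeta_t}{\tu_{i,t}}-\frac{v'_{i,t}\cdot\zeta'_t}{\tu'_{i,t}} .
\]
By~\eqref{eq:telescope}, each subtracted term sums over $t$ to at most $\Lambda$. Summing~\eqref{eq:two} therefore yields
\[
\sum_tg_t\cdot(\varphi_t-\zeta'_t)+\sum_{i\in S}\sum_t\frac{v_{i,t}\cdot\zeta'_t}{\tu_{i,t}}\le2|S|\Lambda .
\]
This implies (a). It also implies (b), since $\varphi_t\ge\zeta'_t$, $g_t\ge\sum_{i\in S}v_{i,t}/\tu_{i,t}$, and $\tu_{i,t}\le\tu_{i,T}$.
\end{proof}

\section{Warm Up: Known Maximum Values and Unit Budget}\label{sec:warm}

Let $L=B=1$. In this section only, the planner knows each agent's maximum value instead of her total value. After scaling, values and reports lie in $[0,1]$, and every agent has value $1$ for some good. This includes approval voting in which every voter approves at least one good.

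\begin{theorem}\label{thm:warm}
In this setting, for every $\varepsilon\in(0,1]$ and $T\ge8$, there is an online mechanism with incentive ratio $1+\varepsilon$ that is $16e\,\varepsilon^{-2}\ln T\ln(1+NT)$-proportionally fair.
\end{theorem}
\begin{proof}
For each agent, set aside $1/(2N)$ for the first good on which she reports value $1$. Let $y_t$ be the total set aside for good $t$. Run Power Greedy with
\[
\gamma=1-1/\ln T\ge1/2,\qquad\Delta_i=1/N,\qquad\Lambda=\ln(1+NT).
\]
This choice of $\Lambda$ is valid because $\tu_{i,T}\le1/N+T$. With $\eta=\varepsilon^2/(2\ln T)$, allocate
\[
x_t=y_t+\frac\eta4\Big(z_t+\frac1T\Big).
\]
By Lemma~\ref{lem:greedy}, the total is at most $1/2+\eta/2\le1$.

\emph{Fairness.} Since $T^{1-\gamma}=e$, we have $z^\gamma=e\,z^\gamma(1/T)^{1-\gamma}\le e(z+1/T)$. Hence
\[
u_i(x)\ge\frac1{2N}+\frac\eta{4e}\sum_tv_{i,t}z_t^\gamma\ge\frac\eta{4e}\,\tu_{i,T}.
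\]
Lemma~\ref{lem:greedy} gives proportional fairness $8e\Lambda/\eta$, as claimed.

\emph{Incentives.} Suppose that a lie by agent $i$ changes $z$ to $z'$. We use the following refinement of Young's inequality~\cite{KM}, which is the weighted AM--GM inequality for $b$ and $\sqrt{ab}$:
\[
a^{1-\gamma}b^\gamma\le(2\gamma-1)b+2(1-\gamma)\sqrt{ab}=(1-\gamma)a+\gamma b-(1-\gamma)(\sqrt a-\sqrt b)^2 .
\]
If $v_{i,t}>0$, then $z_t>0$, and~\eqref{eq:spend} gives $g_tz_t^{\gamma-1}\ge\kappa=N\Lambda$. Therefore
\[
g_t\big(\varphi_t-(z'_t)^\gamma\big)=g_tz_t^{\gamma-1}\big((1-\gamma)z_t+\gamma z'_t-z_t^{1-\gamma}(z'_t)^\gamma\big)\ge\frac{N\Lambda}{\ln T}\big(\sqrt{z_t}-\sqrt{z'_t}\big)^2 .
\]
By Lemma~\ref{lem:stable}(a), these squared differences sum to at most $2\ln T/N$ over the goods she values. Since $b\le(1+\varepsilon)a+(1+1/\varepsilon)(\sqrt a-\sqrt b)^2$, it follows that
\[
\frac\eta4\sum_tv_{i,t}z'_t\le(1+\varepsilon)\,\frac\eta4\sum_tv_{i,t}z_t+\frac{\varepsilon}{2N}.
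\]
When she is truthful, her utility from $y$ is at least $1/(2N)$, and no lie increases it. Thus $u_i(x')\le(1+\varepsilon)u_i(x)$.
\end{proof}

\section{General Utilities and Budget}\label{sec:upper}

We return to total-value predictions. These determine an agent's fair utility only up to a factor $K$. The greedy algorithm therefore keeps a reserve for each of about $\ln K$ scales, and a liar can draw on all of her reserves. If the allocation grows only as the $\gamma$-th power of the amount spent, her advantage falls to $(\ln K)^\gamma$. The allocation also becomes flatter, which costs a factor $K^{1-\gamma}$ in fairness.

\begin{definition}[Set-Aside Power Greedy]
Given $\gamma\in(0,1]$, run Power Greedy with $\Delta_i=\tV_i/K^\gamma$ and $\Lambda=\ln(1+\Gamma K)$, and allocate
\[
x_{l,t}=\frac1{2K}+\frac{z_{l,t}^\gamma}{2K^{1-\gamma}} .
\]
\end{definition}

\begin{theorem}\label{thm:upper}
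Set-Aside Power Greedy is feasible, is $4\Lambda K^{1-\gamma}$-proportionally fair, and has incentive ratio $(1+2\Lambda/\gamma)^\gamma$. More generally, if a nonempty coalition $S$ changes the outcome from $x$ to $x'$ by departing from truthful reports, then
\[
\frac1{|S|}\sum_{i\in S}\Big(\frac{u_i(x')}{u_i(x)}\Big)^{1/\gamma}\le1+\frac{2\Lambda}\gamma .
\]
\end{theorem}
\begin{proof}
Since $|z_t|\le1$, we have $|z_t^\gamma|\le L^{1-\gamma}\le K^{1-\gamma}$. Hence $\tu_{i,T}\le\Delta_i+K^{1-\gamma}\Gamma\tV_i=e^\Lambda\Delta_i$, so the choice of $\Lambda$ is valid.

\emph{Feasibility.} The AM--GM inequality gives $z^\gamma/K^{1-\gamma}\le\gamma z+(1-\gamma)/K$. Thus $x$ is dominated by a convex combination of $z$ and the uniform allocation, both of which are feasible.

\emph{Fairness.} Let $W_i=K^{-\gamma}\sum_t|v_{i,t}|\ge\Delta_i$. For a truthful agent,
\begin{equation}\label{eq:real}
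2K^{1-\gamma}u_i(x)=W_i+\sum_tv_{i,t}\cdot z_t^\gamma\ \ge\ \tu_{i,T}.
\end{equation}
The bound now follows from Lemma~\ref{lem:greedy}.

\emph{Incentives.} Fix $i\in S$. On every good that she values, we have
\[
(z')^\gamma\le\big(\varphi(z,z')/\gamma\big)^\gamma\,(z^\gamma)^{1-\gamma}.
\]
This is trivial for $\gamma=1$, where the last factor is omitted. For $\gamma<1$, it follows from $z>0$ and $\varphi(z,z')\ge\gamma z^{\gamma-1}z'$. By H\"older's inequality,
\[
W_i+\sum_tv_{i,t}\cdot(z'_t)^\gamma\le\Big(W_i+\frac1\gamma\sum_tv_{i,t}\cdot\varphi_t\Big)^{\gamma}\Big(W_i+\sum_tv_{i,t}\cdot z_t^\gamma\Big)^{1-\gamma}.
\]
The left side equals $2K^{1-\gamma}u_i(x')$. Using~\eqref{eq:real}, we get
\[
\Big(\frac{u_i(x')}{u_i(x)}\Big)^{1/\gamma}\le1+\frac{\sum_tv_{i,t}\cdot\varphi_t}{\gamma\,\tu_{i,T}} .
\]
Average over $S$ and apply Lemma~\ref{lem:stable}(b).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
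Here $\Lambda=\ln(1+K)\ge1$. Part 1 is attained by the uniform allocation.

For part 2, fix $\varepsilon\in(0,1)$ and take $\gamma=(1-\varepsilon)\ln\beta/\ln\ln K$. Then $\gamma\ln(1+2\Lambda/\gamma)\le\ln\beta$ for large $K$, and the factor $4\Lambda$ is $K^{o(1/\ln\ln K)}$. Now let $\varepsilon\to0$.

For part 3, take $\gamma=\sigma+\ln(4\Lambda)/\ln K$. Then $\gamma\in(0,1]$ and $4\Lambda K^{1-\gamma}=\alpha$. The incentive ratio is at most $(3/\gamma)^\gamma\Lambda^{\gamma-\sigma}\Lambda^\sigma$. The first two factors are bounded by absolute constants.
\end{proof}

When $L>N$, the case $\gamma=1$ can be sharpened to match the fairness bound of~\cite{BGHJMS}. Use $K=NT/B$ in the parameters. In each round allocate $z_t/2$, plus $1/(2K)$ per agent on her reported favorite good. A truthful agent receives at least $\Delta_i/2$ from this set-aside, and her own lie cannot increase what she receives from it. The proof above with $|S|=1$ gives proportional fairness $4\Lambda$ and incentive ratio $1+2\Lambda$.

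\section{Hardness with Perfect Predictions}\label{sec:lower}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Under the assumptions of Theorem~\ref{thm:main}, consider an online mechanism with incentive ratio $\beta$ that achieves an $\alpha$-approximation of the Nash welfare.
\begin{enumerate}
\item If $\beta=1$, then $\alpha\ge K/7000$.
\item If $\beta>1$ is fixed, then $\alpha\ge K^{1-(1+o(1))\ln\beta/\ln\ln K}$.
\item If $\alpha\le K^{1-\sigma}$ with $\sigma\in[0,1]$, then $\beta=\Omega((\ln K)^\sigma)$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to One Agent}\label{sec:blocks}

Divide the agents into $N/L$ groups of size $L$. Divide the rounds into $K$ consecutive \emph{blocks} of $B/L$ rounds. Within each block, assign $B/N$ rounds to each group. In these rounds, assign the $L$ goods to the $L$ members of the group, one each. From now on, $t\in[K]$ indexes blocks.

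A \emph{type} is a probability vector $v_i$ on $[K]$. An agent of this type has value $v_{i,t}N/B$ for each good assigned to her in block $t$, and no value for other goods. Every type has total value $1$, so the prediction $\tV_i=1$ is perfect. For $L=N$ and $B=T$, these are private goods instances.

Let $x_{i,t}\in[0,1]$ be the average allocation to the goods of agent $i$ in block $t$. It depends only on the reports for blocks $1,\dots,t$. Moreover,
\begin{equation}\label{eq:budget}
u_i(x)=v_i\cdot x_i\le1,\qquad\sum_i|x_i|\le N .
\end{equation}

We use the following \emph{benchmark}. Given a block $\tau_i$ for each agent, let $k_i$ count the agents $j$ in her group with $\tau_j=\tau_i$, including herself. Setting $w_{i,\tau_i}=1/k_i$ and all other entries to zero gives a feasible allocation $w$.

Fixing the types of all agents but one leaves a \emph{$\beta$-rule}. This is a map $v\mapsto x(v)\in[0,1]^K$ on types such that $x_t(v)$ depends only on $v_1,\dots,v_t$, and $v\cdot x(v')\le\beta\,v\cdot x(v)$ for all types $v,v'$.

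Let $n=\lfloor K/2\rfloor$. Let $\bar v$ be the \emph{flat} type, uniform on $[K]$, and let $\omega$ be the \emph{tail} type, uniform on $\{n+1,\dots,K\}$. For a $\beta$-rule, define
\[
b=2\beta\,|x(\bar v)|/K,\qquad f_t=\sup_vx_t(v).
\]
The incentive constraint of the flat type implies that, for every type $v$,
\begin{equation}\label{eq:mass}
|x(v)|\le Kb/2,\qquad\omega\cdot x(v)\le b .
\end{equation}
Thus $b$ bounds what the agent can obtain on average, while $f_t$ is what she can obtain in one chosen block.

\begin{definition}[Peak Bound]
A number $G\ge1$ is a \emph{peak bound} for $\beta$ if, in every $\beta$-rule and for every $r\in[n]$, the $r$-th largest of $f_1,\dots,f_n$ is at most $GKb/r$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If $G$ is a peak bound for $\beta$, then $\alpha\ge K/(7000\,\beta G)$.
\end{lemma}
\begin{proof}
Choose an integer $m\ge0$ with $K/4<2^m\le K/2$. Draw $\tau_1,\dots,\tau_N$ independently and uniformly from $[2^m]$. Agent $i$ has value $1/K$ for each block before $\tau_i$. All her remaining value, which is at least $1/2$, lies on block $\tau_i$.

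The benchmark gives her at least $1/(2k_i)$, and $\E k_i\le1+L/2^m\le5$ because $L\le K$. By Jensen's inequality,
\begin{equation}\label{eq:bench}
\E\ln\NSW(w)\ge-\ln10 .
\end{equation}

Split $[2^m-1]$ into consecutive intervals $P_1,\dots,P_m$ with $|P_j|=2^{m-j}$. Fix $j$. Form the \emph{truncated profile} by giving the flat type to every agent whose $\tau_i$ comes after $P_j$. The two profiles agree until the end of $P_j$. Hence an agent with $\tau_i\in P_j$ has the same utility in both.

Let $b_{i,j}$ be the parameter $b$ of the $\beta$-rule that agent $i$ faces when the others have their truncated types. She is flat in the truncated profile with probability $2^{-j}$, independently of the others. Taking expectations in~\eqref{eq:budget} gives
\begin{equation}\label{eq:avg}
\frac1N\sum_i\E[Kb_{i,j}]\le2^{j+1}\beta .
\end{equation}

Condition on the other agents. If $\tau_i=t\in P_j$, then~\eqref{eq:mass} bounds her utility by $b_{i,j}/2+f_t$. As $t$ ranges over $P_j$, the $r$-th largest of these bounds is at most $2GKb_{i,j}/r$. Since $k!\ge(k/e)^k$, their geometric mean is at most $2eGKb_{i,j}/2^{m-j}$. Jensen's inequality and~\eqref{eq:avg} now give
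\[
\frac1N\sum_i\E[\ln u_i(x)\mid\tau_i\in P_j]\le\ln\frac{4e\beta G\cdot4^j}{2^m}.
\]
The bound with $j=m$ also holds conditionally on $\tau_i=2^m$, because $u_i(x)\le1$. Finally, $\sum_{j=1}^mj2^{-j}+m2^{-m}\le2$, so
\[
\E\ln\NSW(x)\le\ln\frac{64e\beta G}{2^m}\le\ln\frac{256e\beta G}K .
\]
Comparing with~\eqref{eq:bench} gives $\alpha\ge K/(2560e\beta G)$, and $2560e<7000$.
\end{proof}

\subsection{Exact Truthfulness}

A truthful rule may charge for an early report by reducing later allocations. We show that the charge cannot depend on what the agent values later. It is therefore no larger than what the tail type has to lose.

\begin{lemma}\label{lem:exact}
$G=1$ is a peak bound for $\beta=1$.
\end{lemma}
\begin{proof}
It suffices to show that $\sum_{t\le n}f_t\le Kb$. Truthfulness for the type $e_t$ gives $f_t=x_t(e_t)$.

Fix $t\le n$ and a vector $p\ge0$ supported on $[t-1]$ with $|p|<1$. For a type $q$ supported on $\{t,\dots,K\}$ and $\rho\ge0$, consider the type
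\[
v^{\rho,q}=\frac{\rho p+q}{\rho|p|+1}.
\]
The rule is online, so $A(\rho)=p\cdot x(v^{\rho,q})\in[0,1]$ does not depend on $q$. By truthfulness,
\[
F_q(\rho):=(\rho p+q)\cdot x(v^{\rho,q})=\max_{\rho'\ge0}\ (\rho p+q)\cdot x(v^{\rho',q}).
\]
Thus $F_q$ is convex and Lipschitz, with subgradient $A(\rho)$ at $\rho$. It follows that $F_q(\rho)=F_q(0)+\int_0^\rho A$, or equivalently
\[
q\cdot x(v^{\rho,q})=q\cdot x(q)-c(\rho),\qquad\text{where }c(\rho)=\rho A(\rho)-\int_0^\rho A .
\]
The charge $c(\rho)$ is the same for all $q$. Taking $q=\omega$ and using~\eqref{eq:mass} shows that $c(\rho)\le b$. Taking $q=e_t$ and $\rho=1/(1-|p|)$ then gives
\begin{equation}\label{eq:option}
x_t\big(p+(1-|p|)e_t\big)\ge f_t-b .
\end{equation}

Now fix $\eta\in(0,1)$ and consider the type $v=\sum_{t\le n}(1-\eta)\eta^{t-1}e_t+\eta^n\omega$. Under truthful reporting, her utility from blocks $t,\dots,K$ is at most $(1-\eta)\eta^{t-1}x_t(v)+\eta^t$. She could instead be truthful before block $t$ and then report all her remaining value on block $t$. This leaves the earlier allocations unchanged. By~\eqref{eq:option}, it earns at least $(1-\eta)\eta^{t-1}(f_t-b)$ in block $t$. Hence
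\[
x_t(v)\ge f_t-b-\frac{\eta}{1-\eta}\qquad\text{for all }t\le n .
\]
Sum over $t$, use~\eqref{eq:mass}, and let $\eta\to0$. We obtain $\sum_{t\le n}f_t\le Kb/2+nb\le Kb$.
\end{proof}

\subsection{Approximate Truthfulness}

For $\beta>1$ there is no payment identity, and we argue by amplification. Suppose that the agent can obtain a large allocation on any one of $J$ successive sets of blocks. If her values rise geometrically from set to set, the rule must serve each set in turn, since each might be the last. She can then obtain a large allocation on their union. Each such step multiplies the number of blocks by $J$ and divides the allocation per block by only about $\beta$.

\begin{lemma}\label{lem:amplify}
Let $M\ge2$ and $\theta=\beta/(1-1/M)^2$. Let $J_1,\dots,J_H$ be positive integers with $J_1\cdots J_H>K$. Then
\[
G=\max_{h\in[H]}\ \theta^hM^{J_h+1}
\]
is a peak bound for $\beta$.
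\end{lemma}
\begin{proof}
Fix $f>0$ and let $P=\{t\le n:f_t>f\}$. It suffices to prove $f|P|\le GKb$. We may assume that $P$ is nonempty and $f>Gb$. Put $n_h=J_1\cdots J_h$, with $n_0=1$, and $d_h=f/\theta^h$.

\medskip\noindent\textbf{Key Invariant.} For $0\le h\le H$ and every $I\subseteq P$ of size $n_h$, some type receives an average allocation of at least $d_h$ on $I$.\medskip

We first show that the invariant implies the lemma. Choose $h<H$ with $n_h\le|P|<n_{h+1}$. By~\eqref{eq:mass},
\[
Kb\ge n_hd_h\ge\frac{f|P|}{J_{h+1}\theta^h}\ge\frac{f|P|}G .
\]

We prove the invariant by induction. For $h=0$ it follows from the definition of $P$. For $h\ge1$, write $J=J_h$ and split $I$, in order of arrival, into sets $I_1,\dots,I_J$ of size $n_{h-1}$. For $k\in[J]$, define a type $v^k$ as follows. For each $j\le k$, spread value $M^{j-J-1}$ evenly over $I_j$. These amounts sum to less than $1$. Spread the remainder according to $\omega$.

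Let $\mu_j$ be the average of $x(v^J)$ on $I_j$. The types $v^k$ and $v^J$ agree until the end of $I_k$, so $\mu_j$ is also the average of $x(v^k)$ on $I_j$ for $j\le k$. By induction, type $v^k$ has a report that earns an average allocation of at least $d_{h-1}$ on $I_k$. Her incentive constraint and~\eqref{eq:mass} give
\[
\sum_{j\le k}M^{j-J-1}\mu_j+b\ \ge\ M^{k-J-1}\,\frac{d_{h-1}}\beta .
\]
Since $f>Gb$ and $\theta\ge\beta$, we have $d_{h-1}/\beta\ge f/\theta^h\ge bM^{J+1}$. Therefore
\[
\sum_{j\le k}M^{j-k}\mu_j\ \ge\ \frac{d_{h-1}}\beta-bM^J\ \ge\ \Big(1-\frac1M\Big)\frac{d_{h-1}}\beta .
\]
Sum over $k\in[J]$. Each $\mu_j$ has total coefficient at most $1/(1-1/M)$, so
\[
\frac1J\sum_j\mu_j\ge\Big(1-\frac1M\Big)^2\frac{d_{h-1}}\beta=d_h .
\]
Thus $v^J$ is the required type.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Part 1 follows from Lemmas~\ref{lem:reduce} and~\ref{lem:exact}.

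For part 2, fix $M\ge2$. Let every $J_h$ equal $J=\lceil\ln K/(\ln\ln K)^2\rceil$, and let $H=\lfloor\ln K/\ln J\rfloor+1$. Lemma~\ref{lem:amplify} gives a peak bound with
\[
\ln G=H\ln\theta+(J+1)\ln M=(\ln\theta+o(1))\,\frac{\ln K}{\ln\ln K}.
\]
Apply Lemma~\ref{lem:reduce}. The claim follows because $\theta\to\beta$ as $M\to\infty$.

For part 3, we may assume that $K$ is large, $\beta\le\ln K$, and $\sigma\ge1/\ln\ln K$, since the claim is immediate otherwise. Take $M=2$, so that $\theta=4\beta$, and let $\lambda=\lceil\log_2(4\beta)\rceil=O(\ln\ln K)$. Let $H$ be the least positive integer with $(\lambda H/e)^H>K$, and set
\[
J_h=\lambda(H+1-h).
\]
Then $J_1\cdots J_H=\lambda^HH!>K$, and Lemma~\ref{lem:amplify} gives a peak bound $G\le2^{\lambda(H+1)+1}$. On the other hand, Lemma~\ref{lem:reduce} gives $G\ge K^\sigma/(7000\beta)$. Hence, for large $K$, the number $s=\lambda(H-1)$ satisfies
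\[
s\ge\sigma\log_2K-O(\ln\ln K)\ge\sigma\ln K>e .
\]
In particular $H\ge2$, and the minimality of $H$ gives $(s/e)^{s/\lambda}\le K$. Consequently,
\[
\lambda\ln2\ \ge\ \frac{s\ln2}{\ln K}\,\ln\frac se\ \ge\ \Big(\sigma-O\Big(\frac{\ln\ln K}{\ln K}\Big)\Big)\ln\frac{\sigma\ln K}e\ \ge\ \sigma\ln\ln K-O(1),
\]
where the last step uses $\sigma\ln\sigma\ge-1/e$. Since $2^\lambda\le8\beta$, we conclude that $\beta=\Omega((\ln K)^\sigma)$.\qed

\section{Hardness Without Foresight}\label{sec:bayes}

The incentive ratio protects against a liar who guesses the future correctly. We now drop this requirement. Types are drawn independently from a common prior. Each agent learns her values only as the goods arrive, and maximizes her expected utility. The mechanism may know the prior, randomize, and exchange arbitrary messages with the agents. We require only that it allocate feasibly, irrevocably, and without money.

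\begin{theorem}\label{thm:bayes}
Under the assumptions of Theorem~\ref{thm:main}, with $K\ge16$, there is a prior such that the outcome $x$ of every Bayes--Nash equilibrium of every mechanism satisfies
\[
\E\ln\frac{\max_w\NSW(w)}{\NSW(x)}\ \ge\ \ln\frac{\sqrt K}{400\ln K}.
\]
\end{theorem}
\begin{proof}
We use the blocks of Section~\ref{sec:blocks}. Let $c=1/\sqrt K$ and $\delta=1/\ln K\le1/2$. Each agent independently draws a uniform $\tau\in[n]$ and a bit $\xi$ with $\Pr[\xi=1]=\delta$. Her value for block $t\le n$ is
\[
v_t=\begin{cases}0&t<\tau,\\ \delta c/2&t=\tau,\\ \xi\,c\,(1-2c)^{t-\tau-1}&t>\tau.\end{cases}
\]
These values sum to at most $\delta c/2+1/2<1$. The remainder is spread according to $\omega$. Thus block $\tau$ is usually her only valuable opportunity, but is occasionally followed by better ones.

Fix an equilibrium and an agent $i$. Let $X_i=\E x_{i,\tau}$. Let $Y_i$ be her expected utility from blocks $\tau+1,\dots,n$, and $Z_i$ her expected utility from the tail. Her equilibrium utility is $\delta cX_i/2+Y_i+Z_i$. Nothing about $\xi$ is revealed by the end of block $\tau$, so also $X_i=\E[x_{i,\tau}\mid\xi=1]$.

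Consider the deviation in which she follows her equilibrium strategy as if she had drawn $(\tau+1,\xi)$. If $\tau=n$, she acts arbitrarily from block $n$ on. Each simulated value is determined by true values she has already seen, so the deviation needs no foresight. By independence across agents, for $\tau<n$ it produces the equilibrium outcome distribution of the draw $(\tau+1,\xi)$.

If $\xi=1$ and $\tau<n$, her true value for block $\tau+1$ is $c$. Her true values for blocks $\tau+2,\dots,n$ are $1-2c$ times the simulated ones. The simulated time takes each value in $\{2,\dots,n\}$ with probability $1/n$. The deviation therefore earns at least
\[
\delta cX_i+(1-2c)Y_i-1/n,
\]
where $1/n$ bounds the missing contribution of simulated time $1$. The equilibrium condition yields
\[
\delta cX_i/2\le2cY_i+Z_i+1/n .
\]
Now $Y_i\le c\,\E|x_i|$, $Z_i\le2\E|x_i|/K$, and $1/n\le3/K$. By~\eqref{eq:budget},
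\[
\frac1N\sum_i\big(\delta cX_i/2+Z_i\big)\le2c^2+\frac4K+\frac3K=\frac9K .
\]
An agent with $\xi_i=0$ values only block $\tau_i$ and the tail. Hence $\frac1N\sum_i\E[u_i(x)\mid\xi_i=0]\le18/K$. Since utilities are at most $1$, Jensen's inequality gives
\[
\E\ln\NSW(x)\le(1-\delta)\ln(18/K)\le\ln(18e/K).
\]
The benchmark gives agent $i$ utility $\delta c/(2k_i)$, where $\E k_i\le1+L/n\le4$. Thus $\E\ln\NSW(w)\ge\ln(\delta c/8)$. The theorem follows because $144e<400$.
\end{proof}

\section{Discussion and Future Directions}

\textbf{Equilibrium Guarantees.} Theorem~\ref{thm:bayes} rules out subpolynomial guarantees in equilibrium, but we have not shown that its bound is tight. Is there a mechanism for private goods whose equilibria are within $\sqrt N\,\mathrm{polylog}\,N$ of the optimum under every prior?

\textbf{Exact Truthfulness for Approval Preferences.} Theorem~\ref{thm:warm} comes within $1+\varepsilon$ of truthfulness at a cost polynomial in $1/\varepsilon$. Our lower bounds use non-binary values. They leave open whether approval preferences admit an exactly truthful mechanism with polylogarithmic proportional fairness.

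\textbf{Other Parameter Ranges.} The lower bounds concern $L\le N\le B$. This covers one public good per round with at most $B$ agents, and private goods with at least $N$ rounds. When the population is much larger than the budget, each agent has little influence, and better trade-offs may be possible.

\end{document}
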